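\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qn}[Thm]{Question}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\plog}{\operatorname{Log}}

\title{A converse theorem for L-functions of $p$-adic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$, a continuous character $1+t\FF_q[[t]]\to\ZZ_p^*$ is given by a sequence $(c_i)_{(i,p)=1}$ in $\ZZ_q$ tending to zero. Davis and Wan proved that its $L$-function is $p$-adic meromorphic if this sequence is $\infty\log$-convergent. We prove a converse: for every sequence which is not $\infty\log$-convergent, almost every character with the same valuations $v_p(c_i)$ has a non-meromorphic $L$-function. For $c\log$-convergent sequences, we enlarge their disk of radius $q^c$ by using the base $p$ digits of the indices $i$, and we show that the new radius is exact when the term $c_1$ dominates. Finally, we determine which power series are $L$-functions of characters, and we parametrize the characters with a given $L$-function.
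\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a finite field $\FF_q$ with $q=p^a$ elements. A \emph{$p$-adic character} is a continuous homomorphism
$$\chi:1+t\FF_q[[t]]\longrightarrow\ZZ_p^*.$$
Class field theory turns $\chi$ into a rank one Galois representation of $\FF_q(t)$ which can ramify only at $t=0$. Its $L$-function and its characteristic series are
$$L(\chi,s)=\prod_f\frac{1}{1-\chi(f)s^{\deg f}},\qquad C(\chi,s)=\prod_{k=0}^\infty L(\chi,q^ks),$$
where $f$ runs over the irreducible polynomials in $1+t\FF_q[t]$.

We recall what is known about the continuation of these series beyond $|s|_p<1$. Katz \cite{Katz} conjectured that the $L$-function of a $p$-adic representation is meromorphic everywhere, and he predicted its zeros and poles on the closed unit disk. The second prediction is a theorem of Crew \cite{Crew} and Emerton--Kisin \cite{EK}. The first was disproved by Wan \cite{Wan96}. In the same paper, building on Dwork--Sperber \cite{DS}, Wan showed that a Frobenius matrix with logarithmic decay gives meromorphy in a disk. He later proved Dwork's conjecture that geometric representations have meromorphic $L$-functions \cite{Wan001,Wan002}. Davis and Wan \cite{DW} isolated the following basic case of the remaining problem.

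\begin{Qn}\label{question}
For which $p$-adic characters $\chi$ is $L(\chi,s)$ meromorphic in $|s|_p<\infty$?
\end{Qn}

They showed that characters correspond bijectively to sequences $(c_i)_{(i,p)=1}$ in $\ZZ_q$ tending to zero, by the formula
\begin{equation}\label{DW formula}
\chi(f)=\prod_{(i,p)=1}(1+p)^{\Tr(c_i\lambda^i)}.
\end{equation}
Here $\lambda$ is the Teichm\"uller lift of a reciprocal root of $f$, and $\Tr$ is the trace from $\ZZ_{q^{\deg f}}$ to $\ZZ_p$. Put $w_i(\chi)=1+v_p(c_i)$. For $q=p$ this is $v_p(\pi_i)$, where $1+\pi_i=(1+p)^{c_i}$. Their main theorem says that if $\chi$ is \emph{$c\log$-convergent}, meaning that $\liminf w_i(\chi)/\log_pi\ge c$, then $C(\chi,s)$ is analytic and $L(\chi,s)$ is meromorphic in $|s|_p<q^c$. The value $c=\infty$ is allowed. For $q=p$ and each finite $c$, they deduced from Wan's counterexample that some $c\log$-convergent character admits no larger disk. The sufficiency of the $\infty\log$-condition extends to $T$-adic $L$-functions and to pure slope pieces of $\sigma$-modules; see \cite[Theorems 7.5 and 7.6]{Wan19}.

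These results leave open whether a weaker condition on the valuations $w_i(\chi)$ would suffice, for instance one which allows a thin set of exceptional indices. We show that none does. A \emph{profile} is a sequence $w=(w_i)_{(i,p)=1}$ in $\{1,2,\dots,\infty\}$ which tends to $\infty$ and is not identically $\infty$. Let
$$X(w)=\{\chi\mid w_i(\chi)=w_i\text{ for all }i\},\qquad B(w)=\{\chi\mid w_i(\chi)\ge w_i\text{ for all }i\}.$$
We give $X(w)$ the probability measure for which the unit parts of the nonzero $c_i$ are independent and Haar distributed in $\ZZ_q^*$.

\begin{Thm}\label{main}
For every $q$ and every profile $w$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\lim_{i\to\infty}w_i/\log_pi=\infty$.
\item[(b)] $C(\chi,s)$ is entire for every $\chi\in X(w)$.
\item[(c)] $L(\chi,s)$ is meromorphic in $|s|_p<\infty$ for every $\chi\in X(w)$.
\item[(d)] The $\chi\in X(w)$ for which $L(\chi,s)$ is meromorphic in $|s|_p<\infty$ do not form a set of measure zero.
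\end{enumerate}
\end{Thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are the theorem of Davis and Wan. The new implication is (d)$\Rightarrow$(a).

When (a) fails, one wants the radius of meromorphy. Let $\rho(\chi)$ be the largest $\rho\le\infty$ such that $L(\chi,s)$ is meromorphic in $|s|_p<q^\rho$, and put $\rho(w)=\inf_{\chi\in B(w)}\rho(\chi)$. If $i$ has base $p$ digits $i_0,\dots,i_n$ with $i_n\ne0$, write $\delta(i)=\sum i_j$ and $\overline\delta(i)=\sum(p-1-i_j)$. Define
$$\alpha=\inf_i\frac{w_i}{\delta(i)}\le w_1,\qquad \gamma(\xi)=\liminf_{i\to\infty}\frac{w_i+\xi\,\overline\delta(i)}{\log_pi}\quad(\xi\ge0).$$
In this notation, the theorem of Davis and Wan gives $\rho(w)\ge\gamma(0)$.

\begin{Thm}\label{radius}
Let $w$ be a profile.
\begin{enumerate}
\item For every $\chi\in B(w)$, the series $C(\chi,s)$ is analytic and $L(\chi,s)$ is meromorphic in $|s|_p<q^{\gamma(\alpha)}$.
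\item If $w_1<\infty$, then $\rho(w)\le\gamma(w_1)$. In particular, if $w_i\ge w_1\delta(i)$ for all $i$, then $\rho(w)=\gamma(\alpha)$ and the disk in {\rm(1)} is best possible.
\item If $w_i=1$ for all $i<q$, then $\rho(w)\le\gamma(0)+3/a$.
\end{enumerate}
\end{Thm}

Suppose that $c=\gamma(0)$ is positive and finite. Then $\alpha>0$. Hence our disk is strictly larger than $|s|_p<q^c$, unless there is a sequence of indices along which $w_i/\log_pi\to c$ and the proportion of digits equal to $p-1$ tends to $1$. If there is such a sequence and $w_1<\infty$, then (2) gives $\rho(w)=c$. Letting $a$ grow in (3), we also obtain a converse for every $c$.

\begin{Cor}
Let $w$ be a profile and let $0<c\le\infty$. Then $\liminf w_i/\log_pi\ge c$ if and only if $L(\chi,s)$ is meromorphic in $|s|_p<q^c$ for every power $q$ of $p$ and every character $\chi$ over $\FF_q$ such that $w_i(\chi)\ge w_i$ for all large $i$.
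\end{Cor}

Our last theorem concerns individual characters. Fix $\vartheta\in\ZZ_q$ with trace $1$.

\begin{Thm}\label{universal}
The $L$-functions of $p$-adic characters are exactly the series $(1-s)G(s)$ with $G\in1+ps\ZZ_p\langle s\rangle$. More precisely, given such a $G$ and any character $(c_i)$, there is a unique sequence $(u_k)_{k\ge1}$ in $\ZZ_p$ tending to zero such that adding $\vartheta u_k$ to $c_{q^k-1}$ for every $k$ produces a character with $L$-function $(1-s)G(s)$.
\end{Thm}

This parametrizes all the characters in Question \ref{question}. For $q=p$, one chooses the $c_i$ with $i\notin\{p^k-1\}$ freely, one chooses a meromorphic $G$, and the other $c_i$ are then determined. In particular, no rate of decay is necessary for a single character, and the set of measure zero in Theorem \ref{main} cannot be replaced by the empty set.

Theorem \ref{radius}(1) combines the logarithmic estimate of \cite{Wan96} with the digit sum estimate of Moreno--Moreno \cite{MM}, which has been applied to Dwork's determinant in \cite{Blache,MZ}. For the converse statements we differentiate $C(\chi,s)$ with respect to one coefficient $c_i$ of large index, and we exhibit a term of the derivative which cannot cancel. An averaging argument then shows that such terms prevent meromorphic continuation.

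Some questions remain. Proposition \ref{transfer} expresses $\rho(w)$ for every profile through the coefficients of the characteristic series, but we do not have a closed formula when our upper and lower bounds differ. As in \cite{DW}, we do not treat $p=2$.

\subsection*{Notation and conventions}
The index $i$ is always positive and prime to $p$. We allow the trivial character. We write $v=v_p$, we let $\sigma$ be the Frobenius of $\ZZ_q=W(\FF_q)$, and we let $\QQ_q$ be the fraction field of $\ZZ_q$. The ring $\ZZ_p\langle s\rangle$ consists of the power series whose coefficients tend to zero. The $p$-adic logarithm is $\plog$, while $\log_p$ and $\log_q$ are real logarithms. The Artin--Hasse series is $E(z)=\exp(\sum_{m\ge0}z^{p^m}/p^m)\in\ZZ_p[[z]]$.

\section{Preliminaries}

This section fixes coordinates on the group of characters, recalls Dwork's trace formula, and proves two estimates for values of power series.

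\subsection{$p$-adic characters}\label{characters}
Put $\ell_i=c_i\plog(1+p)$. By \eqref{DW formula} we may identify characters with sequences $\ell=(\ell_i)$ in $p\ZZ_q$ tending to zero, so that
$$\chi(f)=\exp\Big(\sum_i\Tr(\ell_i\lambda^i)\Big),\qquad w_i(\chi)=v(\ell_i).$$
We call $\chi$ \emph{finitely supported} if only finitely many $\ell_i$ are nonzero. We also use the coordinates $z_i\in p\ZZ_q$ defined by
$$\ell_i=\sum_{m\ge0}\sigma^{-m}(z_i)^{p^m}/p^m.$$
Because $p>2$, the terms with $m\ge1$ define a contraction of $p\ZZ_q$. So $z_i\mapsto\ell_i$ is a bijective isometry, and $v(z_i)=w_i(\chi)$. Each of the two series
\begin{align}
H(x)&=\exp\Big(\sum_i\sum_{r=0}^{a-1}\sigma^r(\ell_i)x^{ip^r}\Big),\label{H exp}\\
H(x)&=\prod_i\prod_{r=0}^{a-1}E\big(\sigma^r(z_i)x^{ip^r}\big)\label{H AH}
\end{align}
lies in $1+px\ZZ_q\langle x\rangle$ and satisfies $\chi(f)=\prod_{j=0}^{\deg f-1}H(\lambda^{q^j})$.

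It is convenient to remove a trivial factor and to write
$$D(\chi,s)=\frac{C(\chi,s)}{1-s}=\sum_{k\ge0}D_k(\chi)s^k.$$
The series $L(\chi,q^ks)$ tend to $1$ uniformly on every disk, and $L(\chi,s)=C(\chi,s)/C(\chi,qs)$. Hence $L$, $C$ and $D$ are meromorphic in the same disks about the origin. The last identity also shows that each $D_k$ is a polynomial over $\ZZ_p$ in the coefficients of $L(\chi,s)=\sum_g\chi(g)s^{\deg g}$, where $g$ runs over $1+t\FF_q[t]$. Thus every polynomial over $\ZZ_p$ in the $D_k$ is a fixed finite $\ZZ_p$-linear combination of values $\chi(g)$. In particular, $D_k$ modulo $p^r$ depends only on $\ell$ modulo $p^r$.

\subsection{Dwork's determinant}
Let $H=\sum h_nx^n$, with $h_0=1$, $h_n\to0$, and $h_n=0$ for $n<0$. Consider the graph on the positive integers which has an edge $b\to b'$, with \emph{label} $qb'-b$, whenever $qb'\ge b$. Let $M=(h_{qb'-b})_{b',b\ge1}$ and $D(H,s)=\det(1-sM)=\sum D_k(H)s^k$. Explicitly,
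\begin{equation}\label{minors}
D_k(H)=(-1)^k\sum_{|S|=k}\ \sum_{\tau}\operatorname{sgn}(\tau)\prod_{b\in S}h_{q\tau(b)-b},
\end{equation}
where $\tau$ runs over the permutations of the vertex set $S$. The sum converges, since the edge entering $\max S$ has label at least $(q-1)\max S$. The labels of $(S,\tau)$ add up to $(q-1)\sum_{b\in S}b$. Hence \eqref{minors} also makes sense as a formal power series when the $\sigma^r(\ell_i)$ or the $\sigma^r(z_i)$ are replaced by independent variables.

A closed walk from $b_0$ with labels $n_0,\dots,n_{k-1}$ satisfies
\begin{equation}\label{walk}
n_0+n_1q+\dots+n_{k-1}q^{k-1}=(q^k-1)b_0,
\end{equation}
and every solution with $n_r\ge0$ and $b_0\ge1$ comes from exactly one closed walk. Therefore
$$\sum_{\lambda^{q^k-1}=1}H(\lambda)H(\lambda^q)\cdots H(\lambda^{q^{k-1}})=(q^k-1)(1+\tr M^k).$$
This is the trace formula of \cite{Dwork}. It gives $D(\chi,s)=D(H,s)$ for both \eqref{H exp} and \eqref{H AH}.

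\begin{Lem}\label{carry}
Let $g\ge3$ and $x_0,\dots,x_{n-1}\ge0$ be integers such that $\sum x_jg^j$ is a positive multiple of $g^n-1$. For any $\omega_0,\dots,\omega_{n-1}\in[1,2]$ we have $\sum\omega_jx_j\ge(g-1)\sum\omega_j$, with equality only if every $x_j$ equals $g-1$.
\end{Lem}

\begin{proof}
If $x_j\ge g$, subtract $g$ from $x_j$ and add $1$ to $x_{j+1}$, reading indices modulo $n$. This preserves the hypothesis and strictly lowers $\sum\omega_jx_j$. When no such step is possible, every $x_j$ equals $g-1$.
\end{proof}

For $\omega:\ZZ/a\ZZ\to[1,2]$, let $\delta_\omega(n)=\sum_j\omega_jn_j$, where the $n_j$ are the base $p$ digits of $n$. Expand \eqref{minors} using \eqref{H AH}. Each term is an element of $\ZZ_p$ times a product $\prod_j\sigma^{r_j}(z_{i_j})$. Its factors are distributed among the edges of $(S,\tau)$, and the label of an edge is the sum of its numbers $i_jp^{r_j}$. Write these numbers in base $p$, and apply \eqref{walk} and Lemma \ref{carry} with $g=p$ to each cycle of $\tau$. Adding the results, we get
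\begin{equation}\label{digits}
\sum_j\delta_\omega(i_jp^{r_j})\ge k\,\delta_\omega(q-1).
\end{equation}

\subsection{Values of power series}

\begin{Lem}\label{one variable}
Let $Q=\sum Q_jt^j\in\QQ_q[[t]]$ be nonzero, with $v(Q_j)\ge\theta j$ for some $\theta>0$. Put $V=\min_jv(Q_j)$. The means of $v(Q(t))$ over $\ZZ_p$ and over $1+p\ZZ_p$ are, respectively, at most
$$\Big(1+\frac1{(p-1)\theta}\Big)V\qquad\text{and}\qquad\Big(1+\frac p{(p-1)\theta}\Big)V.$$
\end{Lem}

\begin{proof}
By Weierstrass preparation, $v(Q(t))=V+\sum_\zeta v(t-\zeta)$ on the closed unit disk, where $\zeta$ runs over at most $V/\theta$ zeros. If $t_0$ is a point of the domain of integration nearest to $\zeta$, then $v(t-\zeta)\le v(t-t_0)$ on that domain. The mean of $v(t-t_0)$ is $1/(p-1)$ in the first case and $p/(p-1)$ in the second.
\end{proof}

Let $F$ be a power series over $\QQ_q$ in variables $X_{j,r}$, where $0\le r<a$ and $j$ runs over a finite set of indices with $w_j<\infty$. Give $X_{j,r}$ the valuation $w_j$. The \emph{Gauss valuation} $V(F)$ is the least valuation of a term of $F$.

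\begin{Lem}\label{Gauss}
Suppose that $F\neq0$ and that, for some $\theta>0$, every term of degree $n$ has valuation at least $\theta n$. Then there are $x_j\in p^{w_j}\ZZ_q$ such that the value of $F$ at $X_{j,r}=\sigma^r(x_j)$ has valuation at most $\big(1+\frac1{(p-1)\theta}\big)^2V(F)$.
\end{Lem}

\begin{proof}
Write each $p^{-w_j}x_j$ in a $\ZZ_p$-basis $(\beta_l)$ of $\ZZ_q$, and regard $F$ as a series in the resulting coordinates $u$. The matrix $(\sigma^r\beta_l)$ is invertible over $\ZZ_q$, so the Gauss valuation of each homogeneous component $F_n$ is unchanged. Choose $n$ with $V(F_n)=V(F)$. Then $n\le V(F)/\theta$. If all values of $F_n$ at $\ZZ_p$-points have valuation at least $\nu$, its expansion in binomial coefficients shows that $V(F_n)\ge\nu-n/(p-1)$. So some $\ZZ_p$-point $u$ has $v(F_n(u))\le V(F)+n/(p-1)$. Now apply Lemma \ref{one variable} to $Q(t)=F(tu)$.
\end{proof}

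\section{Meromorphic continuation}

We first establish the larger disk.

\begin{proof}[Proof of Theorem \ref{radius}(1)]
Take $0\le\xi<\alpha$, or $\xi=0$ if $\alpha=0$. Then $w_i'=w_i-\xi\delta(i)$ is positive for all $i$. Since $\delta(i)+\overline\delta(i)=(p-1)\log_pi+O(1)$, we have
$$\gamma(\xi)=(p-1)\xi+\liminf_{i\to\infty}\frac{w_i'}{\log_pi}.$$
Let $\beta\ge0$ be a real number such that $w_i'\ge\beta\log_pi$ for all large $i$. If $N\ge2q$ is large enough, then
$$w_i'\ge\beta\log_p(1+qi/N)\qquad\text{for all }i.$$
Indeed, $1+qi/N\le i$ for $i\ge2$, and the finitely many remaining indices have $w_i'>0$.

Consider a term of $D_k(\chi)$ as in \eqref{digits}. The factors belonging to an edge $b\to b'$ with label $n$ satisfy
$$\prod_j\Big(1+\frac{qi_j}N\Big)\ge1+\frac nN\ge\frac{qb'+N}{b+N}.$$
Multiply over all the edges. As $(qb+N)/(b+N)$ increases to $q$, we find
$$\sum_jw'_{i_j}\ge\beta\sum_{b\in S}\log_p\frac{qb+N}{b+N}\ge\beta\sum_{b=1}^k\log_p\frac{qb+N}{b+N}=\beta ak-o(k).$$
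By \eqref{digits} with $\omega=1$, we also have $\sum_j\delta(i_j)\ge(p-1)ak$. Hence
$$v(D_k(\chi))\ge\big((p-1)\xi+\beta\big)ak-o(k).$$
Taking the supremum over $\beta$, we see that $D(\chi,s)$ converges in $|s|_p<q^{\gamma(\xi)}$. Finally, $\gamma(\xi)\to\gamma(\alpha)$ as $\xi\to\alpha$, because $\overline\delta(i)=O(\log i)$.
\end{proof}

In particular, $D(\chi,s)$ is entire when $\chi$ is finitely supported.

\section{Converting from coefficients to non-meromorphy}

Large Taylor coefficients of a single function may be caused by its poles. The next proposition shows that poles cannot account for them throughout the family $B(w)$. Put
$$\nu_k=\min_{\chi\in B(w)}v(D_k(\chi)).$$

\begin{Prop}\label{transfer}
For every profile, $a\rho(w)=\liminf_{k\to\infty}\nu_k/k$. If this number is finite, then $\rho(\chi)<\infty$ for almost every $\chi\in X(w)$.
\end{Prop}

The proof uses the determinants of the Borel--Dwork criterion \cite{Dwork}. We estimate them by restricting to lines through a point where they are large, a device familiar from Remez inequalities \cite{BG}.

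\begin{proof}
Clearly $a\rho(w)\ge\liminf\nu_k/k$, so we may assume that the lower limit is finite. With $D_k=0$ for $k<0$, put
$$T_{k,n}(\chi)=\det\big(D_{k+j-j'}(\chi)\big)_{0\le j,j'<n}\in\ZZ_p.$$
We claim that every character satisfies
\begin{equation}\label{Hadamard}
a\rho(\chi)\le\liminf_{n\to\infty}\,\liminf_{k\to\infty}\frac{v(T_{k,n}(\chi))}{nk}.
\end{equation}
If $0<R<a\rho(\chi)$, there is a polynomial $P$ with $P(0)=1$, of degree $m$ say, such that $PD=\sum g_ks^k$ has $v(g_k)\ge Rk-O(1)$. Unipotent row operations replace $D_{k+j-j'}$ by $g_{k+j-j'}$ in all the rows $j\ge m$. So $v(T_{k,n})\ge(n-m)Rk-O_n(1)$, which proves \eqref{Hadamard}.

Next we find characters at which these determinants are large. Choose $A>A'>\liminf\nu_k/k$ with $A$ irrational. For infinitely many $k$ there is a $\chi\in B(w)$ with $v(D_k(\chi))\le A'k$. By truncation we may take $\chi$ finitely supported. Then $D(\chi,s)$ is entire, so $v(D_j(\chi))-Aj$ has a minimum, attained at a unique index $k'$. The minimum is at most $-(A-A')k$. Thus $v(D_{k'}(\chi))\le Ak'$ and $k'\ge(1-A'/A)k$. In every term of $T_{k',n}(\chi)$ the indices add up to $nk'$, so the diagonal term has strictly smaller valuation than the others. We obtain characters $\ell^{(m)}\in B(w)$ and integers $k_m\to\infty$ such that
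$$v\big(T_{k_m,n}(\ell^{(m)})\big)\le Ank_m\qquad\text{for all }m\text{ and }n.$$

Let $r\ge1$, and let $\mu$ be a probability measure on $B(w)$ with the following two properties for all $m$.
\begin{enumerate}
\item[(i)] It is supported on the sequences $\ell\equiv\ell^{(m)}\bmod p^r$.
\item[(ii)] It is invariant under $\ell\mapsto\ell^{(m)}+t(\ell-\ell^{(m)})$ for every $t\in1+p\ZZ_p$.
\end{enumerate}
For $\ell$ in its support, consider $Q(t)=T_{k_m,n}\big(\ell^{(m)}+t(\ell-\ell^{(m)})\big)$. By Section \ref{characters}, this is a $\ZZ_p$-linear combination of functions $\exp(yt)$ with $y\in p^r\ZZ_p$. So Lemma \ref{one variable} applies with $\theta=r-1/(p-1)$ and $V\le v(Q(0))\le Ank_m$. Note that $p/((p-1)\theta)\le3/r$. Averaging over $t\in1+p\ZZ_p$ and using (ii), we get
$$\int v(T_{k_m,n})\,d\mu\le(1+3/r)Ank_m.$$
By \eqref{Hadamard} and two applications of Fatou's lemma, $a\rho(\chi)$ is bounded above by a nonnegative measurable function whose integral is at most $(1+3/r)A$.

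The measure on $X(w)$ satisfies (i) and (ii) with $r=1$. Indeed, the map in (ii) multiplies $\ell_i$ by a unit and adds a constant in $p^{w_i+1}\ZZ_q$. This proves the second assertion.

For arbitrary $r$, the compact group $B(w)$ has finitely many congruence classes modulo $p^r$. After passing to a subsequence, all the $\ell^{(m)}$ lie in one class, and the normalized Haar measure on that class satisfies (i) and (ii). Hence $a\rho(w)\le(1+3/r)A$. Letting $r\to\infty$ and $A\to\liminf\nu_k/k$ proves the first assertion.
\end{proof}

\section{The converse}

By Proposition \ref{transfer}, it remains to bound $\nu_k$ from above. We perturb a finitely supported character in a single coordinate of large index $i$, and we use the identity
\begin{equation}\label{derivative}
\frac{\partial}{\partial Y}\Big|_{Y=0}\det\big(1-s(M+YM')\big)=-\det(1-sM)\sum_{k\ge1}\tr(M^{k-1}M')s^k.
\end{equation}
Implied constants in this section do not depend on $i$.

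\subsection{The result for a profile with $w_1<\infty$}
Let $J$ be a set of indices $j<q$ with $w_j<\infty$, and suppose $1\in J$. With independent variables $Z_{j,r}$, put
$$H_0(x)=\prod_{j\in J}\prod_{r=0}^{a-1}E(Z_{j,r}x^{jp^r})=\sum h_nx^n.$$
Give $Z_{j,r}$ the \emph{weight} $jp^r$, so that $h_n$ is homogeneous of weight $n$. Let $q^m<i<q^{m+1}$ with $m\ge2$, and write
$$q^{m+1}-1-i=\sum_{r=0}^me_rq^r,\qquad0\le e_r\le q-1.$$
The first and last base $q$ digits of $i$ are nonzero, so $e_0,e_m<q-1$. Let $F_i\in\ZZ_p[[Z_{j,r}]]$ be the coefficient of $Y$ in $D_{m+1}\big((1+Yx^i)H_0\big)$.

\begin{Lem}\label{special}
The component of lowest weight in $F_i$ is
$$-h_{e_1}\cdots h_{e_{m-1}}\big(h_{e_0}h_{e_m}-h_{q-1}h_{e_0+e_m-q+1}\big)\ne0.$$
Consequently $V(F_i)\le\sum_{r=0}^mV(h_{e_r})+O(1)$.
\end{Lem}

\begin{proof}
By \eqref{derivative} and \eqref{walk}, we have $F_i=-\sum_{j=0}^mD_j(H_0)G_{m+1-j}$, where $G_k$ is the sum of $h_{n_0}\cdots h_{n_{k-1}}$ over the solutions of
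$$i+n_0+n_1q+\dots+n_{k-1}q^{k-1}\equiv0\pmod{q^k-1}.$$
Let $\Sigma$ be the sum of the base $q$ digits of $i$. Place these digits in their positions modulo $k$ and apply Lemma \ref{carry} with $g=q$. We see that the terms of $G_k$ have weight at least $k(q-1)-\Sigma$. By the equality case, the component of this weight is $h_{e_0}\cdots h_{e_m}$ for $k=m+1$, and it is $h_{e_0+e_m-q+1}h_{e_1}\cdots h_{e_{m-1}}$ for $k=m$. The terms of $D_j(H_0)$ have weight at least $(q-1)j(j+1)/2$, and the lowest component of $D_1(H_0)$ is $-h_{q-1}$. So only $j=0$ and $j=1$ contribute in weight $(m+1)(q-1)-\Sigma$, and they give the stated formula.

To see that it is nonzero, specialize the variables to rational numbers so that $H_0\equiv\exp(x)\bmod x^q$. This can be done by taking $Z_{j,r}=0$ for $j>1$ and choosing the $Z_{1,r}$ in turn. Then $h_e=1/e!$ for $0\le e<q$, and the last factor becomes
$$\frac1{(e_0+e_m)!}\left(\binom{e_0+e_m}{e_0}-\binom{e_0+e_m}{q-1}\right).$$
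This is positive because $q-1>\max(e_0,e_m)$. The last factor belongs to a finite set of nonzero polynomials, so the multiplicativity of $V$ gives the final assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}(2) and (3)]
Let $i$ be large with $w_i<\infty$, and evaluate $F_i$ at $Z_{j,r}=\sigma^r(z_j)$ for some $z_j\in p^{w_j}\ZZ_q$. With these $z_j$ fixed and the coordinates outside $J\cup\{i\}$ equal to zero, $D_{m+1}$ is a series over $\ZZ_q$ in the conjugates of $z_i$. Its Gauss valuation is at most $w_i+v(F_i)$. Lemma \ref{Gauss}, with $\theta=w_i\to\infty$, gives
$$\nu_{m+1}\le(1+o(1))\big(w_i+v(F_i)\big).$$
Also $a(m+1)=\log_pi+O(1)$. By Proposition \ref{transfer}, it suffices to choose the $z_j$, depending on $i$, so that $v(F_i)\le w_1\overline\delta(i)+O(1)$ in case (2), and $v(F_i)\le3m+O(1)$ in case (3).

For (3), let $J$ consist of all the indices below $q$. If $e=jp^r<q$, then $h_e$ contains the term $Z_{j,r}$, so $V(h_e)\le1$. Thus $V(F_i)\le m+O(1)$, and we apply Lemma \ref{Gauss} with $\theta=1$.

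For (2), let $J=\{1\}$. If $e<q$ has base $p$ digits $x_r$, then $h_e$ contains the term $\prod_rZ_{1,r}^{x_r}/x_r!$, so $V(h_e)\le w_1\sum x_r$. Let $n_r^0$ be the sum of the base $p$ digits of $q^{m+1}-1-i$ in the positions congruent to $r$ modulo $a$, and put $n^0=\sum_rn_r^0=\overline\delta(i)+O(1)$. Lemma \ref{special} gives
$$V(F_i)\le w_1n^0+O(1).$$
If a monomial $\prod Z_{1,r}^{n_r}$ of degree $n$ occurs in $F_i$, then \eqref{digits} gives $\sum_r\omega_r(n_r-n_r^0)\ge0$ for all $\omega_r\in[1,2]$. Therefore
$$n\ge n^0\qquad\text{and}\qquad n_r\ge n_r^0-(n-n^0).$$
Since $F_i$ has integral coefficients, it follows that some homogeneous component of degree $n^0+O(1)$ has a coefficient of valuation $O(1)$, and that this component is a monomial times a polynomial of bounded degree. No nonzero polynomial vanishes at $(\sigma^ru)_r$ for all $u\in\ZZ_q^*$, and all norms on a finite-dimensional $\QQ_q$-vector space are equivalent. So the component has valuation $O(1)$ at $(\sigma^ru)_r$ for some unit $u$. Now apply Lemma \ref{one variable}, with $\theta=1$ and $V=O(1)$, to
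$$Q(t)=(p^{w_1}t)^{-n^0}F_i\big((p^{w_1}t\,\sigma^ru)_r\big).$$
We obtain $t\in1+p\ZZ_p$ with $v(Q(t))=O(1)$, and $z_1=p^{w_1}tu$ is as required.
\end{proof}

\begin{Eg}
Let $w_1=1$, let $w_{p^k+1}=k+2$ for $k\ge1$, and let all the other $w_i$ be infinite. The theorem of Davis and Wan gives the radius $q$, while Theorem \ref{radius} gives the exact radius $q^p$. If instead $w_{p^k+1}=\lceil\sqrt k\,\rceil+2$, then no $c\log$-condition holds, and the exact radius is $q^{p-1}$.
\end{Eg}

\subsection{The general case}
A general profile may force $c_1=0$, so we must perturb a character supported at an arbitrary index $d$. The $2\times2$ determinant of Lemma \ref{special} will be replaced by Vandermonde determinants.

Fix $d$ prime to $p$ and real numbers $W\ge1$ and $R>0$. Consider the ring of series $\sum c_{n,k}Z^ns^k$ over $\CC_p$ with $v(c_{n,k})+Wn-Rk\to\infty$. The minimum of this quantity is a valuation $V_R$, which we extend to the fraction field. Define $P$ and $P_i$ by
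$$D\big(\exp(Zx^d+Yx^i),s\big)\equiv P(Z,s)+YP_i(Z,s)\pmod{Y^2}.$$
By \eqref{minors}, their nonzero terms have $v(c_{n,k})\ge-n/(p-1)$, and $n$ grows at least quadratically with $k$. So both lie in this ring.

\begin{Prop}\label{general}
For all large $i$ divisible by $\gcd(d,q-1)$, we have
$$V_R(P_i)\le\big((q-1)W-R\big)\log_qi+O(1).$$
\end{Prop}

\begin{proof}
Put $\epsilon(dn)=Z^n/n!$ for $n\ge0$, and let $\epsilon$ vanish at all other integers. Modulo $Y^2$, our matrix is $M+YM'$, where $M=(\epsilon(qb'-b))$ and $M'=(\epsilon(qb'-b-i))$. We call the edges of $M$ \emph{ordinary} and those of $M'$ \emph{special}.

\emph{Step 1: isolating a congruence class.}
Fix $\kappa\ge1$ with $q^\kappa\equiv1\bmod d(q-1)$. By hypothesis there are integers $y_0\in[1,d]$ and $n^*$ with $(q-1)y_0=i+dn^*$. By \eqref{derivative}, the series $-P_i/P$ is a sum over closed walks $b_0\to b_1\to\dots\to b_k=b_0$ in which just the first edge is special. If such a walk has degree $n$ in $Z$ and $k\equiv1\bmod\kappa$, then \eqref{walk} gives
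$$(q-1)b_0\equiv i+dn\pmod{d(q-1)}.$$
For these $k$, we therefore have $b_0\equiv y_0\bmod d$ if and only if $n\equiv n^*\bmod(q-1)$.

Form a new graph whose vertices are the pairs $(b,j)$ with $b\ge1$, $j\in\ZZ/\kappa\ZZ$ and $q^jb\equiv y_0\bmod d$. We call $j$ the \emph{layer} of the vertex, and we often omit it. Ordinary edges go from layer $j$ to layer $j+1$, special edges go from layer $0$ to layer $0$, and their matrix entries are as before. Define $P^*$ and $P_i^*$ from this graph as $P$ and $P_i$ were defined from the old one. They lie in our ring for the same reason. The closed walks counted by $-P_i^*/P^*$ correspond exactly to the old ones with $k\equiv1\bmod\kappa$ and $b_0\equiv y_0\bmod d$. Hence
$$\frac{P_i^*}{P^*}(Z,s)=\frac1{\kappa(q-1)}\sum_{\zeta^\kappa=1}\ \sum_{\eta^{q-1}=1}\zeta^{-1}\eta^{-n^*}\frac{P_i}{P}(\eta Z,\zeta s).$$
These substitutions preserve $V_R$, and there are at most $d$ possibilities for $P^*$. So $V_R(P_i)\le V_R(P_i^*)+O(1)$, and it suffices to bound $V_R(P_i^*)$.

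Call a finite set $S$ of vertices \emph{admissible} if it has a permutation made of one special edge and otherwise ordinary edges. It contributes to $P_i^*$ a multiple of $Z^ns^{|S|}$, where $i+dn=(q-1)\sum_{b\in S}b$. We will find an admissible set which is determined by its size and its sum, and whose contribution is nonzero.

\emph{Step 2: the set $S_0$.}
Define integers $y_r$ and digits $e_r\in[0,q-1]$ by
$$qy_1=y_0+i+de_0,\qquad qy_{r+1}=y_r+de_r\quad(r\ge1).$$
For $r\ge1$ we regard $y_r$ as a vertex in layer $r-1$, and we have
\begin{equation}\label{greedy}
\frac i{q^r}\le y_r\le d+\frac i{q^r},\qquad \frac{y_r}q\le y_{r+1}\le d+\frac{y_r-d}q.
\end{equation}
Let $K\ge1$ be the largest integer with $K\equiv1\bmod\kappa$ and $y_{K+1}>qd$. Then $K=\log_qi+O(1)$ and $y_{K+1}\le q^{\kappa+1}d$. Let $N$ be the least multiple of $d$ with $N\ge y_{K+1}$. Then $N=O(1)$, and \eqref{greedy} gives
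$$y_1>y_2>\dots>y_K>N\ge y_{K+1}>qd.$$
Call a vertex \emph{low} if $b\le N$. Each layer has $N/d$ low vertices. Let $S_0$ consist of all the low vertices together with $y_1,\dots,y_K$.

\emph{Step 3: uniqueness.}
Put $N'=N+\frac12>2d$ and $\Phi(S)=\sum_{b\in S}(b-N')$. We claim that $\Phi(S)>\Phi(S_0)$ for every admissible $S\ne S_0$.

Let $b_0\to b_1\to\dots\to b_k=b_0$ be the cycle in $S$ which begins with the special edge. Put $\Delta_r=b_r-y_r$, a multiple of $d$. Since $e_r\le q-1$, we have $q(\Delta_{r+1}+d)\ge\Delta_r+d$. Thus
\begin{equation}\label{excess}
\Delta_r+d\ge b_0/q^r>0,\qquad\text{and so}\qquad\Delta_r\ge0\qquad(1\le r\le k).
\end{equation}
Low vertices contribute negatively to $\Phi$, and all others contribute positively. If $k\ge K$, then $S$ contains the distinct vertices $b_r\ge y_r$ for $1\le r\le K$, and the claim follows. If $k<K$, it suffices to prove that
\begin{equation}\label{short}
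\sum_{r=1}^k(b_r-N')>\sum_{r=1}^K(y_r-N').
\end{equation}

Suppose first that $K/2\le k<K$. As $b_0=b_k\ge y_k$, the inequalities \eqref{excess} and \eqref{greedy} give
$$\Delta_r\ge y_k/q^r-d\ge y_{k+r}-2d>y_{k+r}-N'\qquad(1\le r\le K-k).$$
Summing, and using $\Delta_r\ge0$ for the other $r\le k$, we get \eqref{short}.

Now suppose that $k<K/2$. Adding the labels of the cycle gives $(q-1)\sum_{r=1}^kb_r\ge i$. Adding the equations which define $y_1,\dots,y_K$ gives $(q-1)\sum_{r=1}^Ky_r\le i+d(q-1)K$. Therefore
$$\sum_{r=1}^Ky_r-\sum_{r=1}^kb_r\le dK<(K-k)N',$$
which is \eqref{short} again. So no other admissible set has the same size and sum as $S_0$.

\emph{Step 4: the contribution of $S_0$.}
The target of a special edge is at least $y_1$, so within $S_0$ it is $y_1$. Up to sign, the contribution of $S_0$ is thus $s^{|S_0|}$ times a single determinant. Its row $y_1$ has entries $\epsilon(u-b)$ for $b$ in layer $0$, where
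$$u=qy_1-i=y_0+de_0\le qd,$$
and its other rows are ordinary.

The vertices $y_1,\dots,y_K$ exceed $u$, so they must leave by ordinary edges, and the target of $y_r$ is at least $y_{r+1}$. By induction on $r$, every nonzero term of the determinant sends $y_r$ to $y_{r+1}$ for $1\le r\le K$. For $r=K$ we use that $y_{K+1}$ is the largest low vertex in its layer. These edges give the factor $\prod_{r=1}^KZ^{e_r}/e_r!$.

What remains splits into $\kappa$ blocks of size $N/d$, each of the form $\big(\epsilon(x-b)\big)$. In the $j$-th block, $b$ runs over the low vertices of layer $j$, and $x=qb'$ with $b'$ running over the low vertices of layer $j+1$. The one exception is that for $j=0$ the value $x=qy_{K+1}$ is replaced by $x=u$. Because $i$ is prime to $p$, the number $u$ is not divisible by $q$. So the values of $x$ in each block are distinct.

Let $b_*\in[1,d]$ be the least vertex of layer $j$. Write $b=b_*+dl$ with $0\le l<N/d$, and $x=b_*+d\xi$ with $\xi\ge0$. At $Z=1$ the entries of the block are
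$$\frac{\xi(\xi-1)\cdots(\xi-l+1)}{\xi!}.$$
Its determinant is a Vandermonde determinant in the distinct numbers $\xi$, divided by $\prod\xi!$. It is therefore nonzero. Since $N=O(1)$, only finitely many blocks occur as $i$ varies.

We conclude that $P_i^*$ has a term $cZ^ns^k$ with $v(c)\le O(1)$, $n\le(q-1)K+O(1)$ and $k=K+O(1)$. As $K=\log_qi+O(1)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{radius}(1) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear. Suppose that (a) fails. Then there are a constant $A>0$ and an infinite set $I$ of indices with $w_i\le A\log_qi$ for $i\in I$. After shrinking $I$, we may assume that $\gcd(i,q-1)$ is constant on $I$. Take $d\in I$, $W=w_d$ and $R>A+(q-1)W$. By Proposition \ref{general},
$$w_i+V_R(P_i)\longrightarrow-\infty\qquad(i\in I).$$

Consider the characters supported on $\{d,i\}$, and use \eqref{H exp} to regard $D_k$ as a power series in the $2a$ conjugates of $\ell_d$ and $\ell_i$. Its terms include those of the coefficient of $s^k$ in $YP_i$, with $Z=\ell_d$ and $Y=\ell_i$. So there are integers $k=k(i)$ with $V(D_k)-Rk\to-\infty$. Each term of degree $n$ in $D_k$ has valuation at least $n(p-2)/(p-1)$. In particular $V(D_k)\ge0$, which forces $k(i)\to\infty$. Lemma \ref{Gauss} gives $\nu_k\le4V(D_k)\le4Rk$ for all large $i\in I$. By Proposition \ref{transfer}, almost every $\chi\in X(w)$ has $\rho(\chi)<\infty$. Thus (d) fails.
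\end{proof}

\section{Converting from an $L$-function to a character}

In this section we prescribe the $L$-function. The indices $q^k-1$ used for this purpose are suggested by the exponents $p^k-1$ in Wan's counterexample \cite[Theorem 1.2]{Wan96}.

\begin{proof}[Proof of Theorem \ref{universal}]
We use \eqref{H exp}, for which $h_n\in p\ZZ_q$ when $n\ge1$. For $k\ge1$, every term of \eqref{minors} contains an $h_n$ with $n\ge(q-1)k$. So $D(\chi,s)$ lies in the group $\mathcal U=1+ps\ZZ_p\langle s\rangle$. The equation $L(\chi,s)=(1-s)G(s)$ is equivalent to
$$G(s)=\frac{D(\chi,s)}{(1-qs)D(\chi,qs)},\qquad\text{that is,}\qquad D(\chi,s)=\prod_{j\ge0}(1-q^{j+1}s)G(q^js).$$
These formulas are mutually inverse bijections of $\mathcal U$. It therefore suffices to prescribe $D(\chi,s)\in\mathcal U$.

Let $\mathcal N$ be the space of sequences $(u_k)_{k\ge1}$ in $p\ZZ_p$ tending to zero, with the supremum norm. For $u\in\mathcal N$, let $\chi_u$ be obtained from the given character by adding $\vartheta u_k$ to $\ell_{q^k-1}$ for all $k$. This differs from the normalization in the theorem only by the factor $\plog(1+p)$. Put $\Psi(u)=(D_k(\chi_u))_{k\ge1}$. We must show that $\Psi:\mathcal N\to\mathcal N$ is bijective.

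Every cycle has an edge with positive label. Hence the terms of \eqref{minors} with only one positive label come from the single cycles $b\to bq^{k-1}\to\dots\to bq\to b$. Thus
$$D_k=-\sum_{b\ge1}h_{b(q^k-1)}+(\text{terms with at least two factors }h_n,\ n\ge1).$$
Suppose that $u\equiv u'\bmod p^r$ with $r\ge1$. Since $p>2$, the corresponding series \eqref{H exp} satisfy
$$H'-H\equiv\sum_{l\ge1}\sum_{j=0}^{a-1}\sigma^j(\vartheta)(u_l'-u_l)x^{(q^l-1)p^j}\pmod{p^{r+1}}.$$
So the terms with at least two factors do not change modulo $p^{r+1}$. Moreover, $q^k-1$ divides $(q^l-1)p^j$ exactly when $k$ divides $l$. As $\vartheta$ has trace $1$, we get
$$\Psi(u')-\Psi(u)\equiv\Lambda(u'-u)\pmod{p^{r+1}},\qquad\text{where }(\Lambda u)_k=-\sum_{n\ge1}u_{nk}.$$
By M\"obius inversion, $\Lambda$ is a bijective linear isometry of $\mathcal N$. Hence, for every $g\in\mathcal N$, the map $u\mapsto u-\Lambda^{-1}(\Psi(u)-g)$ is a contraction of the complete space $\mathcal N$. Its unique fixed point is the unique solution of $\Psi(u)=g$.
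\end{proof}

\begin{Eg}
Choose the $c_i$ with $i\notin\{q^k-1\}$ to tend to zero so slowly that $v(c_i)=o(\log i)$, and take $G(s)=1/(1-qs)$. Theorem \ref{universal} completes this sequence to a character $\chi$ with
$$L(\chi,s)=\frac{1-s}{1-qs}.$$
This $L$-function is rational, although $\chi$ is not $c\log$-convergent for any $c>0$. By Theorem \ref{main}, multiplying the $c_i$ by independent random units almost surely gives an $L$-function which is not meromorphic.
\end{Eg}

\begin{thebibliography}{99}

\bibitem{Blache} R. Blache, \emph{Congruences for $L$-functions of additive exponential sums}, arXiv:1206.1387.

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973).

\bibitem{Crew} R. Crew, \emph{$L$-functions of $p$-adic characters and geometric Iwasawa theory}, Invent. Math. \textbf{88} (1987), 395--403.

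\bibitem{DW} C. Davis and D. Wan, \emph{$L$-functions of $p$-adic characters}, Nagoya Math. J. \textbf{213} (2014), 77--104; arXiv:1206.5513.

\bibitem{Dwork} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{DS} B. Dwork and S. Sperber, \emph{Logarithmic decay and overconvergence of the unit root and associated zeta functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 575--604.

\bibitem{EK} M. Emerton and M. Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. (2) \textbf{153} (2001), 329--354.

\bibitem{Katz} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, exp. 409, Lecture Notes in Math. \textbf{317}, Springer, 1973, 167--200.

\bibitem{MZ} R. Moore and H. J. Zhu, \emph{Construction of curves with a controlled first slope using $p$-symmetric numbers}, arXiv:2411.01832.

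\bibitem{MM} O. Moreno and C. J. Moreno, \emph{Improvements of the Chevalley--Warning and the Ax--Katz theorems}, Amer. J. Math. \textbf{117} (1995), 241--244.

\bibitem{Wan96} D. Wan, \emph{Meromorphic continuation of $L$-functions of $p$-adic representations}, Ann. of Math. (2) \textbf{143} (1996), 469--498.

\bibitem{Wan001} D. Wan, \emph{Higher rank case of Dwork's conjecture}, J. Amer. Math. Soc. \textbf{13} (2000), 807--852.

\bibitem{Wan002} D. Wan, \emph{Rank one case of Dwork's conjecture}, J. Amer. Math. Soc. \textbf{13} (2000), 853--908.

\bibitem{Wan19} D. Wan, \emph{Zeta functions of $\ZZ_p$-towers of curves}, arXiv:1912.01571.

\end{thebibliography}

\end{document}
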